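\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\OpA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Constants for Single-Sample Multi-Unit Prophet Inequalities\\
and the Multi-Unit Game of Googol}
\author{Claude}
\date{Autonomous unpublished manuscript}

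\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\maketitle

\begin{abstract}
We find the sharp constant in the $k$-unit prophet inequality from samples.
A seller with $k$ identical units faces buyers who have independent values and arrive in a fixed adversarial order. She knows each buyer's distribution only through $s$ samples.
For $k=1$, one sample is as good as full knowledge (Rubinstein, Wang, and Weinberg, ITCS 2020).
For larger $k$, one sample was known to give the competitive ratios $1/2$ and $1-O(1/\sqrt k)$, and the best constant in the second bound was open.

We prove that for every fixed $s\ge1$ the optimal ratio, over all algorithms, is
\[
  1-\frac{\kappa\sqrt{1+1/s}+o(1)}{\sqrt k},
\]
where $\kappa\in[0.626,0.708]$ is defined by a Brownian stopping problem and is also the constant for known distributions.
Thus a single sample multiplies the loss by exactly $\sqrt2$ in the limit, and no fixed number of samples matches full knowledge when $k$ is large.
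Our algorithm, the \emph{Re-Flip Magician}, uses only comparisons and works in the harder Game of Googol model.
With one sample it achieves, for \emph{every} $k$, the ratio $1-1/\sqrt{k+3}$ that Alaei obtained with known distributions.
For $k\le8$ it is exactly optimal among comparison algorithms, with ratios $\frac12,\frac7{12},\frac{19}{30},\frac{187}{280},\dots$

The analysis has parallels with Li's recent solution of the two-sided Game of Googol. We treat each arriving value together with its own samples and telescope, one card at a time, against a superharmonic potential for the Pascal walk. No step needs a computer.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The $k$-unit prophet inequality models the sale of a limited inventory to a stream of buyers~\cite{HKS07}.
When the buyers' distributions are known, Alaei's \emph{magician} earns a $1-1/\sqrt{k+3}$ fraction of the offline optimum~\cite{Ala14}.
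We ask how much of this survives in the sample model of Azar, Kleinberg, and Weinberg~\cite{AKW14}.

\paragraph{Multi-Unit Prophet Inequality from Samples.}
Each of $n$ buyers has a nonnegative value $X_i\sim D_i$ with finite mean, independently of the others.
The seller knows $n$ and $k$, and receives $s$ independent samples from each $D_i$, labeled by buyer.
An adversary fixes the arrival order before anything is drawn and does not announce it.
On each arrival the seller learns the buyer's name and value, and accepts or rejects for good. She may accept at most $k$ buyers.
Let $\ALG$ be the total accepted value and $\OPT$ the sum of the $k$ largest values.
An algorithm is \emph{$r$-competitive} if $\E[\ALG]\ge r\,\E[\OPT]$ on every instance.
A \emph{comparison algorithm} uses only the names, the outcomes of comparisons between observed numbers, and private coins.
Let $R_{k,s}$ and $R^{\cmp}_{k,s}$ be the suprema of the ratios of all algorithms and of comparison algorithms. Let $R_{k,\infty}$ be the supremum when the $D_i$ are known.

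\paragraph{The Game of Googol, Ties, and the Reduction.}
In the \emph{multi-unit Game of Googol} (see~\cite{CCES20} for two faces and~\cite{CD26} for more), an adversary writes a nonnegative number on each of the $s+1$ faces of $n$ cards and orders the cards.
Independently on each card, a uniformly random face is hidden. The other $s$ faces are shown at the start.
The hidden faces then arrive as the buyers' values, with the same rules and benchmark as above.

We break ties by giving each number an independent uniform key when it is first seen, and we condition on the keys. All faces are then strictly ordered.
In the sample model the $s+1$ draws from $D_i$ are exchangeable, so conditioning on them as an unordered set gives an instance of the game.
Hence guarantees pass from the game to the sample model, and impossibility results pass the other way.

\paragraph{Known Bounds and Open Gap.}
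For known distributions, Jiang, Ma, and Zhang~\cite{JMZ25} found the tight guarantee of the magician, for instance $0.6148$ for $k=2$.
With one sample, the rehearsal algorithm~\cite{AKW14} achieves $1-O(1/\sqrt k)$, and $R_{1,1}=R_{1,\infty}=1/2$~\cite{RWW20}.
The ratio $1/2$ was extended to $k=2$ in~\cite{PS23}, to all $k$ in~\cite{NW24}, and to all matroids in~\cite{ABHM26}. We know of no larger single-sample guarantee for $k=2$.

Two papers measure the cost of sampling in neighboring problems.
Nuti and Westbrook~\cite{NW24} show that the best \emph{static price} loses $(1+o(1))\sqrt{2\log k/k}$ with one sample, against $(1+o(1))\sqrt{\log k/k}$ with known distributions.
Dughmi, Livanos, and Nuti~\cite{DLN26} show that no fixed number of samples gives an optimal \emph{online contention resolution scheme} for $k\ge2$. They also show that such impossibilities need not carry over to prophet inequalities.
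For general algorithms, these works leave open the constant in $1-\Theta(1/\sqrt k)$, and whether one sample still matches full knowledge beyond $k=1$.

\paragraph{Our Main Result.}
Let $B$ be a standard Brownian motion, and put
\begin{equation}
\label{eq:constants}
  \kappa:=\sup_{\tau}\frac{\E\big[B_1^+\,\1[\tau=1]\big]}{\E[\tau]},
  \qquad
  u_k:=\binom{2k}{k}4^{-k},
  \qquad
  \eps_k:=\frac{1-u_k}{2k\,u_k}.
\end{equation}
The supremum is over stopping times $\tau\le1$ of $B$ with $\E[\tau]>0$.

\begin{theorem}[Main Theorem: Sharp Constants]
\label{thm:main}
For all $k,s\ge1$, the Re-Flip Magician is a comparison algorithm that is $\rho_{k,s}$-competitive in the Game of Googol, and hence in the sample model. The number $\rho_{k,s}$ is defined by the recursion~\eqref{eq:V}--\eqref{eq:rho} and has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=2pt]
\item For each fixed $s$,
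\[
  \lim_{k\to\infty}\sqrt k\,(1-\rho_{k,s})=\lim_{k\to\infty}\sqrt k\,(1-R_{k,s})=\kappa\sqrt{1+1/s}.
\]
Moreover, $\sqrt k\,(1-R_{k,\infty})\to\kappa$ and $\sqrt{\pi/8}\le\kappa\le1/\sqrt2$.
\item For every $k$, \ $1-1/\sqrt{k+3}\le\rho_{k,1}\le R^{\cmp}_{k,1}\le1-\eps_k$.
\item For $k\le8$, \ $\rho_{k,1}=R^{\cmp}_{k,1}=1-\eps_k$.
\end{enumerate}
\end{theorem}

Part (a) covers algorithms that use numerical values and have unlimited running time.
Like the magician, our algorithm needs the order to be independent of the draws, which the static prices of~\cite{NW24} do not.

\begin{table}[ht]
\centering
\caption{The optimal single-sample ratio of comparison algorithms, and Alaei's bound for known distributions. Decimals are truncated.}
\label{tab:small}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcccccccc}
\toprule
$k$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\midrule
$\eps_k$ & $\frac12$ & $\frac5{12}$ & $\frac{11}{30}$ & $\frac{93}{280}$ & $\frac{193}{630}$ & $\frac{793}{2772}$ & $\frac{1619}{6006}$ & $\frac{26333}{102960}$\\
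$1-\eps_k$ & 0.5000 & 0.5833 & 0.6333 & 0.6678 & 0.6936 & 0.7139 & 0.7304 & 0.7442\\
$1-1/\sqrt{k+3}$ & 0.5000 & 0.5527 & 0.5917 & 0.6220 & 0.6464 & 0.6666 & 0.6837 & 0.6984\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Proof Overview.}
Our proof has parallels with Li's work~\cite{Li26} on selecting the maximum in random order.
There the hardest instances are those in which no card has two relevant faces. Li handles the other instances by looking at the arriving value's own sample, and by charging each completed card to a potential that is superharmonic for the Pascal walk.
We take up the same issue of pairing for many units, adversarial order, and expected value, in four steps.
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item \emph{Re-flipping completed cards (Section~\ref{sec:prelim}).}
Once a card has arrived, all its faces are known. The algorithm can therefore compute what it would have done had the past cards fallen differently. This gives it a distribution for its own load, which is what the magician needs.
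\item \emph{Telescoping over cards (Theorem~\ref{thm:telescope}).}
We bound the expected excess of the load over $m$ by a potential $V(h,m)$, where $h$ counts the past faces in a reference solution.
For $s=1$, the critical card has a high face that would push a past face out of the reference solution, and an irrelevant low face.
Averaging over its two orientations gives exactly the Pascal recursion. Every other card, including one with two relevant faces, is covered by the convexity of $V$ in $h$.
\item \emph{Evaluating the potential (Section~\ref{sec:potentials}).}
The algorithm is feasible if $V(sk,k)=0$. We check this by a ballot argument for $k\le8$, by an explicit superharmonic function for $k\ge6$, and by Brownian embedding as $k\to\infty$.
\item \emph{Upper bounds by time reversal (Section~\ref{sec:upper}).}
We turn stopping rules for the walk, run backward from the last buyer, into hard instances.
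\end{enumerate}

Several other ideas come from earlier work.
Accepting when the load is lowest is Alaei's rule~\cite{Ala14,JMZ25}.
Computing availability by re-randomizing the past appears in secretary matching~\cite{EFGT22}, and exchanging values with samples in a reference profile appears in~\cite{ABHM26}.
Our instance against comparison algorithms is a weighted version of the last-success instances of~\cite{CCFOT24,NV23}, and the time reversal is in the spirit of Siegmund's duality~\cite{Sie76}.

\section{Preliminaries and the Re-Flip Magician}
\label{sec:prelim}

\subsection{Orientations and the Reference Solution}

Number the cards $1,\dots,n$ in order of arrival, and write their faces as $(t,f)$ with $f\in F:=\{0,\dots,s\}$.
An \emph{orientation} $\omega\in F^n$ lists the hidden faces. It is uniformly distributed, and $X_t$ is the number on $(t,\omega_t)$.
The \emph{reference solution} $\Top(\omega)$ consists of the $sk$ largest visible faces, or all of them if there are fewer.
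Let $h_t(\omega)\le sk$ be the number of its members that lie on cards $1,\dots,t$.

The \emph{target} of card $t$ is
\begin{equation}
\label{eq:target}
  x_t:=\frac1s\sum_{g\in F\setminus\{\omega_t\}}\Prob_{\omega'}\big[(t,\omega_t)\in\Top(\omega',g,\omega_{>t})\big]\in[0,1],
\end{equation}
where $\omega'$ is uniform on $F^{t-1}$.
In words, we re-flip the past cards, swap the arriving value with one of its own samples, and ask whether it enters the reference solution.
The target depends on $\omega$ only through $\omega_{\ge t}$.

\begin{lemma}[Value of the Targets]
\label{lem:target}
$\sum_{t=1}^n\E[x_tX_t]\ge\E[\OPT]$.
\end{lemma}

\begin{proof}
For every face $(t,f)$,
\[
  \E\big[x_t\1[\omega_t=f]\big]=\frac1{s(s+1)}\sum_{g\ne f}\Prob\big[(t,f)\in\Top(\omega)\mid\omega_t=g\big]=\frac1s\,\Prob\big[(t,f)\in\Top(\omega)\big].
\]
So $\sum_t\E[x_tX_t]$ is $1/s$ times the expected value of $\Top(\omega)$.
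Deal the visible faces of each card at random into $s$ rows, one face per row. Each row has the law of $(X_1,\dots,X_n)$.
The $k$ largest entries of each row together form a set of at most $sk$ visible faces, with expected value $s\,\E[\OPT]$. The value of $\Top(\omega)$ is at least that of this set.
\end{proof}

\subsection{Lowest-Load Acceptance and the Excess Identity}

Let $N$ be a random variable with finitely many values in $\{0,1,\dots\}$, and let $y\in[0,1]$.
To \emph{accept on the lowest $y$-fraction of $N$} means to accept, when $N=i$, with probability
\[
  \min\Big\{1,\ \frac{(y-\Prob[N<i])^+}{\Prob[N=i]}\Big\}.
\]
Then $\Prob[\text{accept},\,N<m]=\min\{y,\Prob[N<m]\}$ for all $m$, and $\Prob[\text{accept}]=y$.

\begin{lemma}[Excess Identity]
\label{lem:excess}
Let $N':=N+\1[\text{accept}]$, $H(m):=\E[(N-m)^+]$, and $H'(m):=\E[(N'-m)^+]$. Then $H'(0)=H(0)+y$, and for integers $m\ge1$,
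\[
  H'(m)=\max\{H(m),\ H(m-1)-1+y\}.
\]
\end{lemma}

\begin{proof}
We have $H'(m)-H(m)=\Prob[\text{accept},\,N\ge m]=(y-\Prob[N<m])^+$.
For $m\ge1$, substitute $\Prob[N<m]=1-H(m-1)+H(m)$.
\end{proof}

\subsection{The Re-Flip Magician}

Let $N_t$, the \emph{load}, be the number of cards accepted among the first $t$.

\begin{definition}[Re-Flip Magician with parameter $c$]
Fix $c\in[0,1]$. When card $t$ arrives:
\begin{enumerate}[leftmargin=2em,itemsep=2pt]
\item Compute the target $x_t$.
\item Compute the conditional law of $N_{t-1}$ given $\omega_{\ge t}$. This law averages over $\omega_{<t}$ and over the algorithm's own past coins.
\item Accept on the lowest $(c\,x_t)$-fraction of $N_{t-1}$ under this law.
\end{enumerate}
\end{definition}

These steps use only available information.
Let $\Sigma_t$ be the set of visible faces on cards $t+1,\dots,n$.
The target $x_t$ is determined by the faces of cards $1,\dots,t$, the face $(t,\omega_t)$, and $\Sigma_t$.
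The law of $N_t$ given $\omega_{>t}$ is the average, over $\omega_t$, of the law in Step~2 after the update in Step~3.
By induction, it is determined by the faces of cards $1,\dots,t$ and by $\Sigma_t$.
Only the relative order of these faces is used, so this is a comparison algorithm.
Since only the $sk$ largest members of $\Sigma_t$ matter, dynamic programming takes $((s+1)n)^{O(sk)}$ arithmetic operations.

Given $\omega_{\ge t}$, card $t$ is accepted with probability exactly $c\,x_t$. Lemma~\ref{lem:target} gives
\begin{equation}
\label{eq:value}
  \E[\ALG]=c\sum_t\E[x_tX_t]\ge c\,\E[\OPT].
\end{equation}
The algorithm never checks the inventory. Our task is to find the values of $c$ for which $N_n\le k$ holds almost surely.

\section{Reduction to a Two-Dimensional Condition \texorpdfstring{$V(sk,k)=0$}{V(sk,k)=0}}
\label{sec:reduction}

\subsection{The Pascal Potential}

Write $\eps:=1-c$. The averaging operator of the Pascal walk with bias $s:1$ is
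\[
  (\OpA V)(h,m):=\frac{s\,V(h-1,m)+V(h,m-1)}{s+1}.
\]
For integers $h$ and $m\ge0$, set $V(h,m):=0$ if $h\le0$, and for $h\ge1$ set
\begin{equation}
\label{eq:V}
  V(h,0):=\frac{ch}{s},\qquad V(h,m):=\Big((\OpA V)(h,m)-\frac{\eps}{s+1}\Big)^+\quad(m\ge1).
\end{equation}
The second formula also holds for $h\le0$.
Each $V(h,m)$ is continuous and nondecreasing in $c$, and vanishes at $c=0$. We may therefore define
\begin{equation}
\label{eq:rho}
  \rho_{k,s}:=\max\{c\in[0,1]:V(sk,k)=0\}.
\end{equation}

\begin{lemma}[Properties of $V$]
\label{lem:V}
Let $\Delta(h,m):=s\,\big(V(h,m)-V(h-1,m)\big)$. For all $h$ and all $m\ge0$:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em,itemsep=2pt]
\item $0\le\Delta(h,m)\le c$.
\item $\Delta(h,m)\le\Delta(h+1,m)$.
\item If $m\ge1$, then $\Delta(h,m)=\big(V(h,m-1)-V(h,m)-\eps\big)^+$ and $V(h,m-1)-V(h,m)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
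Parts (a) and (b) are clear if $m=0$ or $h\le0$. For $h,m\ge1$ we use induction on $h+m$.
Let $G:=\OpA V-\eps/(s+1)$, so that $V=G^+$ when $m\ge1$. Then
\[
  s\big(G(h,m)-G(h-1,m)\big)=(\OpA\Delta)(h,m).
\]
By induction this lies in $[0,c]$. The map $z\mapsto z^+$ is nondecreasing and $1$-Lipschitz, which gives (a).
Also by induction, $(\OpA\Delta)(h,m)\le(\OpA\Delta)(h+1,m)$, that is, $2G(h,m)\le G(h-1,m)+G(h+1,m)$. Taking positive parts gives (b).

For (c), suppose first that $V(h,m)>0$. Rearranging~\eqref{eq:V} gives $\Delta(h,m)=V(h,m-1)-V(h,m)-\eps$, which is nonnegative by (a).
If $V(h,m)=0$, then $V(h-1,m)=0$ by (a), and $V(h,m-1)\le\eps$ by~\eqref{eq:V}. Both sides of the identity are then $0$.
Finally, $V(h,m-1)-V(h,m)\le\Delta(h,m)+\eps\le1$.
\end{proof}

\subsection{The One-Card Inequality}

The next lemma covers every way in which the faces of one card can meet the reference solution.

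\begin{lemma}[One-Card Inequality]
\label{lem:card}
Let $(p_f)_{f\in F}$ be nonnegative integers with $|p_f-p_g|\le1$, and let $e_{f,g}\in\{0,1\}$ for $f\ne g$.
Put $y_f:=\frac1s\sum_{g\ne f}e_{f,g}$ and $q_g:=\sum_{f\ne g}e_{f,g}$. Then
\begin{align}
  \sum_{f\in F}\big(V(p_f,0)+c\,y_f\big)&=\sum_{g\in F}V(p_g+q_g,0),\label{eq:card0}\\
  \sum_{f\in F}\max\big\{V(p_f,m),\ V(p_f,m-1)-1+c\,y_f\big\}&\le\sum_{g\in F}V(p_g+q_g,m)\qquad(m\ge1).\label{eq:card1}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:card0} follows from $\sum_fy_f=\frac1s\sum_gq_g$.
For $m\ge1$, the function
\[
  y\mapsto\big(V(p_f,m-1)-V(p_f,m)-1+cy\big)^+
\]
is convex. By Lemma~\ref{lem:V}(c), it equals $0$ at $y=0$ and $\Delta(p_f,m)$ at $y=1$.
So the $f$-th term on the left of~\eqref{eq:card1} is at most $V(p_f,m)+y_f\Delta(p_f,m)$.
Using $p_f\le p_g+1$ and then Lemma~\ref{lem:V}(b) in both inequalities,
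\[
  \sum_fy_f\Delta(p_f,m)=\frac1s\sum_g\sum_{f\ne g}e_{f,g}\Delta(p_f,m)
  \le\sum_g\frac{q_g}{s}\Delta(p_g+1,m)
  \le\sum_g\frac1s\sum_{i=1}^{q_g}\Delta(p_g+i,m).
\]
The last expression equals $\sum_g\big(V(p_g+q_g,m)-V(p_g,m)\big)$.
\end{proof}

\subsection{Telescoping Over Completed Cards}

\begin{theorem}[Telescoping Reduction]
\label{thm:telescope}
For every instance of the game, every $0\le t\le n$, every $\omega_{>t}$, and every integer $m\ge0$,
\begin{equation}
\label{eq:invariant}
  \E\big[(N_t-m)^+\mid\omega_{>t}\big]\le\E\big[V(h_t(\omega),m)\mid\omega_{>t}\big].
\end{equation}
Consequently, with $c=\rho_{k,s}$, the Re-Flip Magician almost surely accepts at most $k$ cards and is $\rho_{k,s}$-competitive.
\end{theorem}

\begin{proof}
Both sides vanish for $t=0$. Let $t\ge1$, assume~\eqref{eq:invariant} for $t-1$, and fix $\omega_{>t}$.

\emph{Step 1: The $s+1$ orientations of card $t$.}
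Let $\omega'$ be uniform on $F^{t-1}$, and write $\omega^g:=(\omega',g,\omega_{>t})$. Define
\[
  p_g:=h_{t-1}(\omega^g),\qquad e_{f,g}:=\1[(t,f)\in\Top(\omega^g)],
\]
and let $y_f,q_g$ be as in Lemma~\ref{lem:card}.
Then $h_t(\omega^g)=p_g+q_g$. When $\omega_t=f$, the target is $x_t=\E_{\omega'}[y_f]$.

For $f\ne g$, take the $sk$ largest faces that are visible under both $\omega^f$ and $\omega^g$. Each of $\Top(\omega^f)$ and $\Top(\omega^g)$ arises from this set by adding at most one face of card $t$ and deleting at most one face. Hence $|p_f-p_g|\le1$.

\emph{Step 2: The update.}
Let $H_f(m):=\E[(N_{t-1}-m)^+\mid\omega_t=f,\omega_{>t}]$. By induction, $H_f(m)\le\E_{\omega'}[V(p_f,m)]$ for all $m\ge0$.
For $m\ge1$, Lemma~\ref{lem:excess} and the convexity of the maximum give
\begin{align*}
  \E\big[(N_t-m)^+\mid\omega_t=f,\omega_{>t}\big]
  &=\max\big\{H_f(m),\ H_f(m-1)-1+c\,\E_{\omega'}[y_f]\big\}\\
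  &\le\E_{\omega'}\Big[\max\big\{V(p_f,m),\ V(p_f,m-1)-1+c\,y_f\big\}\Big].
\end{align*}
For $m=0$ the corresponding bound is $\E_{\omega'}[V(p_f,0)+c\,y_f]$.
Average over $f$ and apply Lemma~\ref{lem:card} for each $\omega'$. The result is at most $\frac1{s+1}\sum_g\E_{\omega'}[V(h_t(\omega^g),m)]$, which is the right side of~\eqref{eq:invariant}.

\emph{Step 3: Feasibility.}
Take $t=n$ and $m=k$. Since $h_n(\omega)\le sk$ and $V$ is nondecreasing in $h$, we get $\E[(N_n-k)^+]\le V(sk,k)=0$.
The competitive ratio follows from~\eqref{eq:value}.
\end{proof}

\section{Proof of \texorpdfstring{$V(sk,k)=0$}{V(sk,k)=0} via Pascal Superharmonic Potentials}
\label{sec:potentials}

\subsection{The Stopping Problem and Elementary Facts}

Consider the walk $(\mathsf h_i,\mathsf m_i)$ that at each step lowers $\mathsf h$ by one with probability $s/(s+1)$, and otherwise lowers $\mathsf m$ by one.
Recursion~\eqref{eq:V} is the dynamic program for
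\begin{equation}
\label{eq:stopping}
  V(\mathsf h_0,\mathsf m_0)=\max_\nu\ \E\Big[\frac{c\,\mathsf h_\nu}{s}\,\1[\mathsf m_\nu=0]-\frac{\eps\,\nu}{s+1}\Big],
\end{equation}
where $\nu$ ranges over nonrandomized stopping times no later than the first visit to an axis.

We use the following classical facts~\cite[Chapter~III]{Fel68}.
First, $\sum_{j\ge0}u_jz^j=(1-z)^{-1/2}$ and $u_j\sim(\pi j)^{-1/2}$.
Second, let $U$ be the number of up-steps that a simple symmetric random walk from $0$ makes before it first reaches $-1$. Then $\Prob[U\ge j]=u_j$.
From $(2j+2)u_{j+1}=(2j+1)u_j$ we also get, by induction,
\begin{equation}
\label{eq:ballot}
  \sum_{j=0}^{k-1}u_j=2k\,u_k,
  \qquad\text{and so}\qquad
  \E[\min(U,k)]=\sum_{j=1}^ku_j=2k\,u_k-(1-u_k).
\end{equation}

\subsection{One Sample: A Closed Form for \texorpdfstring{$k\le8$}{k <= 8} and a Bound for All \texorpdfstring{$k$}{k}}

In this subsection $s=1$.

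\begin{proposition}[Ballot Solution]
\label{prop:small}
For $k\le8$, \ $\rho_{k,1}\ge1-\eps_k$.
\end{proposition}

\begin{proof}
Let $\eps=\eps_k$. By Table~\ref{tab:small}, $1/4\le\eps\le\eps_j$ for $1\le j\le k$.
For $0\le h,m\le k$, let $W(h,m)$ be the payoff in~\eqref{eq:stopping} of the rule that stops as soon as $\mathsf h<\mathsf m$ or $\mathsf m=0$.
Thus $W(h,0)=ch$, $W=0$ for $h<m$, and $W=\OpA W-\eps/2$ for $1\le m\le h$. We show that $W$ satisfies~\eqref{eq:V}.

\emph{Step 1: The diagonal.}
Start from $(j,j)$ with $1\le j\le k$. The difference $\mathsf h-\mathsf m$ is a simple symmetric random walk whose up-steps are the steps that lower $\mathsf m$.
The rule ends at $\mathsf m=0$ with probability $u_j$, and otherwise it ends at $\mathsf h-\mathsf m=-1$.
Optional stopping gives $\E[\mathsf h_\nu\1[\mathsf m_\nu=0]]=1-u_j$, and Wald's identity gives $\E[\nu]/2=\E[\min(U,j)]$. By~\eqref{eq:ballot},
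\[
  W(j,j)=1-u_j-2\eps j\,u_j=2j\,u_j(\eps_j-\eps)\ge0.
\]
The sequence $(2j+4)u_j$ equals $3$ at $j=1$. It is nondecreasing for $j\ge1$, since consecutive terms have ratio $\frac{4j^2+14j+6}{4j^2+12j+8}$.
Hence $1-u_j\le\frac14(2j\,u_j+1)\le\eps(2j\,u_j+1)$, that is, $W(j,j)\le\eps$.

\emph{Step 2: The case $h\ge m$.}
Let $d(h,m):=W(h,m)-W(h-1,m)$. This is nonnegative for $m=0$, and for $h=m\ge1$ by Step~1. For $h>m\ge1$ we have $d=\OpA d$.
By induction $d\ge0$. So $W\ge0$, and~\eqref{eq:V} holds for $1\le m\le h$.

\emph{Step 3: The case $1\le h<m$.}
Here $W(h-1,m)=0$, and $W(h,m-1)$ is either $0$ or $W(h,h)\le\eps$. So $\OpA W-\eps/2\le0$, and~\eqref{eq:V} holds again.

Therefore $V(k,k)=W(k,k)=0$.
\end{proof}

\begin{proposition}[All $k$]
\label{prop:all}
For every $k\ge1$, \ $\rho_{k,1}\ge1-1/\sqrt{k+3}$.
\end{proposition}

\begin{proof}
For $k\le5$, use Proposition~\ref{prop:small} and Table~\ref{tab:small}.
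Let $k\ge6$ and $\eps=1/\sqrt{k+3}\le1/3$.
Put $\phi(y):=0$ for $y\le0$ and $\phi(y):=\sum_{i=1}^y(1-c^i)$ for integers $y\ge1$, and interpolate linearly.
Then $\phi$ is convex and nonnegative, and $\phi(y)\ge y-c/\eps$. We claim that
\[
  \phi(y+1)-\phi(y)\le c\big(\phi(y)-\phi(y-1)\big)+\eps.
\]
This is an equality at integers $y\ge0$ and is trivial at negative integers. Both sides are linear between integers, so it holds for all real $y$.
Convexity gives $c(\phi(y)-\phi(y-1))\le\phi(y)-\phi(y-c)$, and so
\[
  \tfrac12\big(\phi(y-c)+\phi(y+1)\big)-\tfrac\eps2\le\phi(y).
\]
Thus $\tilde V(h,m):=\phi(ch-m+c/\eps)$ satisfies $\tilde V\ge0$, $\tilde V(h,0)\ge ch$, and $\tilde V\ge\OpA\tilde V-\eps/2$.
Induction on $h+m$ gives $V\le\tilde V$.
Finally, $k\eps^2=1-3\eps^2\ge c$, so $\tilde V(k,k)=\phi(c/\eps-\eps k)=0$.
\end{proof}

\subsection{Any Number of Samples: The Brownian Limit}

From now on $\sigma:=\sqrt{1+1/s}$, with $\sigma:=1$ for $s=\infty$.

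\begin{proposition}[Large $k$]
\label{prop:large}
For each fixed finite $s$, \ $\limsup_{k\to\infty}\sqrt k\,(1-\rho_{k,s})\le\sigma\kappa$.
\end{proposition}

\begin{proof}
Fix a real number $\kappa'>\kappa$ and let $\eps=\sigma\kappa'/\sqrt k$.
We show that, for large $k$, no rule started at $(sk,k)$ has a positive payoff in~\eqref{eq:stopping}.
The rule $\nu=0$ earns nothing, and every other rule has $\nu\ge1$.

\emph{Step 1: Embedding.}
The process $\mathsf h_i/s-\mathsf m_i$ starts at $0$. Its steps are $+1$ with probability $1/(s+1)$ and $-1/s$ otherwise.
Realize it as $B_{T_i}$, where $T_0=0$ and $T_{i+1}$ is the first time after $T_i$ at which $B-B_{T_i}\in\{-1/s,1\}$.
Each step has mean duration $1/s$. So the stopping time $\eta:=T_\nu$ has
\[
  \E[\eta]=\frac{\E[\nu]}{s}=\frac{\sigma^2\,\E[\nu]}{s+1}.
\]
Continue the walk forever, and let $\zeta$ be the Brownian time at which its $k$-th up-step is completed.
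Then $\zeta$ is a sum of $k$ i.i.d.\ variables with mean $(s+1)/s=\sigma^2$ and finite fourth moment.
For fixed $\delta\in(0,1)$, it follows that $\Prob[|\zeta-\sigma^2k|>\delta\sigma^2k]=O(k^{-2})$.

\emph{Step 2: Bounding the reward.}
On $\{\mathsf m_\nu=0\}$ we have $\eta=\zeta$ and $\mathsf h_\nu/s=B_\zeta\le k$.
Let $T:=(1-\delta)\sigma^2k$ and $M:=\max_{0\le r\le2\delta\sigma^2k}|B_{T+r}-B_T|$. Then, uniformly in $\nu$,
\[
  \E\Big[\frac{\mathsf h_\nu}{s}\1[\mathsf m_\nu=0]\Big]\le\E\big[B_T^+\1[\eta\ge T]\big]+\E\big[M\,\1[\eta\ge T]\big]+O(1/k).
\]
Apply the definition of $\kappa$ to the rescaled motion $B_{T\,\cdot}/\sqrt T$ and the stopping time $\min(\eta,T)/T$. This bounds the first term by $\kappa\,\E[\eta]/\sqrt T$.
The variable $M$ is independent of $\{\eta\ge T\}$. By the inequalities of Doob and Markov, the second term is at most $2\sqrt{2\delta\sigma^2k}\;\E[\eta]/T$.
Since $\E[\nu]\ge1$, the term $O(1/k)$ can be absorbed, and
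\[
  \E\Big[\frac{\mathsf h_\nu}{s}\1[\mathsf m_\nu=0]\Big]
  \le\frac{\E[\nu]}{s+1}\cdot\frac{\sigma}{\sqrt k}\left(\frac{\kappa}{\sqrt{1-\delta}}+\frac{2\sqrt{2\delta}}{1-\delta}+O(k^{-1/2})\right).
\]
For small $\delta$ and large $k$, the bracket is below $\kappa'$. The reward is then at most the cost $\eps\,\E[\nu]/(s+1)$.
\end{proof}

\section{Matching Upper Bounds via Time Reversal}
\label{sec:upper}

Both proofs use a random instance of the sample model. An $r$-competitive algorithm still satisfies $\E[\ALG]\ge r\,\E[\OPT]$ after averaging over the instance.

\subsection{Arbitrary Algorithms}

\begin{proposition}[Upper Bound for All Algorithms]
\label{prop:hard}
For each fixed $s\in\{1,2,\dots\}\cup\{\infty\}$,
\[
  \liminf_{k\to\infty}\sqrt k\,(1-R_{k,s})\ge\sigma\kappa.
\]
This holds even if the arrival order is announced.
\end{proposition}

\begin{proof}
Fix a Brownian stopping time $\tau\le1$. Let $\mathcal E:=\{\tau=1,\,B_1>0\}$ and $\Gamma:=\E[B_1\1_{\mathcal E}]$, and assume $\Gamma>0$.
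Fix also an integer $L\ge1$ and $\delta\in(0,1)$. Define
\[
  v_\ell:=\Prob\big[\tau>(\ell-1)/L\big]\quad(1\le\ell\le L),\qquad v_*:=\Prob[\mathcal E],
\]
so that $0<v_*\le v_\ell\le1$. We first treat finite $s$.

\emph{Step 1: The instance.}
Let $\mu:=(1-\delta)k/L$, $\gamma:=\lceil k^{3/4}\rceil$, and $\theta:=\gamma/\mu$. Note that $\theta\to0$.
Draw independent Gamma variables $\Lambda_1,\dots,\Lambda_L$ with shape $\gamma$ and rate $\theta$, and hence mean $\mu$.
First come $k$ buyers of deterministic value $v_*$. Then come phases $L,L-1,\dots,1$, in this order, with $n'$ buyers each.
Each draw for a buyer of phase $\ell$, online or sample, equals $v_\ell\1[\Pi\ge1]$ for its own independent $\Pi\sim\mathrm{Poisson}(\Lambda_\ell/n')$.

Let $C_\ell$ and $S_\ell$ be the sums of the online and of the sample Poisson variables in phase $\ell$. Their joint law does not depend on $n'$.
Let $\mathcal S$ be the $\sigma$-field generated by all sample Poisson variables and the algorithm's coins. Put $\xi_\ell:=C_\ell-\E[C_\ell\mid\mathcal S]$.

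\emph{Step 2: A Brownian motion that runs backward through the phases.}
Given $\mathcal S$, the phases are independent, and $\Lambda_\ell$ is Gamma with shape $\gamma+S_\ell$ and rate $\theta+s$.
So $C_\ell$ is conditionally a sum of $\gamma+S_\ell$ i.i.d.\ geometric variables with mean $\frac1{\theta+s}$ and variance $\frac1{\theta+s}\big(1+\frac1{\theta+s}\big)$.
As $k\to\infty$, we have $(\gamma+S_\ell)/\mu\to s$ in probability.
By the central limit theorem, the conditional law of $\xi_\ell/\sqrt\mu$ converges in probability to the centered normal law with variance $\sigma^2$. Also $\E[\xi_\ell^2]\le2\mu$.

Let $G_\ell$ be the conditional distribution function of $C_\ell$, and let $\Phi$ be the standard normal one. With fresh uniform variables $U_\ell$ on $[0,1]$, set
\[
  Z_\ell:=\Phi^{-1}\big((1-U_\ell)\,G_\ell(C_\ell-1)+U_\ell\,G_\ell(C_\ell)\big).
\]
Given $\mathcal S$, the $Z_\ell$ are exactly i.i.d.\ standard normal, and $\xi_\ell$ is its own conditional quantile function evaluated at $\Phi(Z_\ell)$.
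Weak convergence implies convergence of these quantile functions, so $\xi_\ell/\sqrt\mu-\sigma Z_\ell\to0$ in probability. The second moments are bounded, and hence
\begin{equation}
\label{eq:coupling}
  \E\big|\xi_\ell/\sqrt\mu-\sigma Z_\ell\big|\to0.
\end{equation}
Using independent Brownian bridges, build a Brownian motion $B$ with $B_{\ell/L}-B_{(\ell-1)/L}=Z_\ell/\sqrt L$, and evaluate $\tau$ and $\mathcal E$ on it.
Then $\mathcal E$ is independent of $\mathcal S$.
The indicator $I_\ell:=\1[\tau>(\ell-1)/L]$ depends only on $Z_1,\dots,Z_{\ell-1}$ and the bridges. It is therefore independent of everything that the algorithm has seen by the end of phase $\ell$.

\emph{Step 3: The loss of the algorithm.}
Suppose it accepts $b$ of the first $k$ buyers, and $C_\ell-J_\ell$ buyers of positive value in phase $\ell$.
Then $b$ is $\mathcal S$-measurable, $J_\ell\ge0$, and $J_\ell$ is independent of $I_\ell$.
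Put $\chi:=b+\sum_\ell\E[C_\ell\mid\mathcal S]-k$, which is $\mathcal S$-measurable. The inventory constraint gives $\sum_\ell J_\ell\ge\chi+\sum_\ell\xi_\ell$.
Since $\E[I_\ell]=v_\ell$ and $I_\ell\ge\1_{\mathcal E}$,
\[
  \sum_\ell v_\ell\,\E[J_\ell]=\E\Big[\sum_\ell I_\ell J_\ell\Big]\ge\E\Big[\1_{\mathcal E}\sum_\ell J_\ell\Big]\ge v_*\E[\chi]+\E\Big[\1_{\mathcal E}\sum_\ell\xi_\ell\Big].
\]
Let $P:=v_*k+\sum_\ell(v_\ell-v_*)C_\ell$. Then $P-\ALG=\sum_\ell v_\ell J_\ell-v_*(\chi+\sum_\ell\xi_\ell)$. By~\eqref{eq:coupling},
\begin{equation}
\label{eq:loss}
  \E[P-\ALG]\ge\E\Big[\1_{\mathcal E}\sum_\ell\xi_\ell\Big]=\sigma\sqrt{(1-\delta)k}\;\Gamma+o(\sqrt k).
\end{equation}
The right side depends neither on the algorithm nor on $n'$.

\emph{Step 4: The prophet.}
We always have $\OPT\le P$, and
\[
  \E[P]=\mu\sum_\ell v_\ell+\delta k\,v_*\le k\big(\E[\tau]+1/L+\delta\big).
\]
If no online Poisson variable exceeds $1$, then $\OPT\ge P-(\sum_\ell C_\ell-k)^+$.
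For fixed $k$, the probability of this event tends to $1$ as $n'\to\infty$, and the law of $P$ does not change.
The sum $\sum_\ell C_\ell$ has mean $(1-\delta)k$ and variance $L(\mu+\mu^2/\gamma)=O(k^{5/4})$.
The inequality $(z-\delta k)^+\le z^2/(4\delta k)$ gives $\E[(\sum_\ell C_\ell-k)^+]=O(k^{1/4})$.
So $\E[P-\OPT]=O(k^{1/4})$ once $n'$ is large enough. Together with~\eqref{eq:loss}, this yields
\[
  \liminf_{k\to\infty}\sqrt k\,(1-R_{k,s})\ge\frac{\sigma\sqrt{1-\delta}\;\Gamma}{\E[\tau]+1/L+\delta}.
\]
Let $L\to\infty$ and $\delta\to0$, and take the supremum over $\tau$.

For $s=\infty$, take $\Lambda_\ell:=\mu$ and no samples. Then $C_\ell\sim\mathrm{Poisson}(\mu)$, \eqref{eq:coupling} holds with $\sigma=1$, and the rest of the proof is the same.
\end{proof}

\subsection{Comparison Algorithms with One Sample}

\begin{proposition}[Upper Bound for Comparison Algorithms]
\label{prop:cmp}
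For every $k\ge1$, \ $R^{\cmp}_{k,1}\le1-\eps_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: The instance.}
Fix $p\in(0,1/2)$ and let $w_r:=u_r/\sqrt p$, which decreases strictly to $0$.
Draw $n_0$ uniformly from $\{1,\dots,n\}$.
The buyer in position $t\le n_0$ has value $w_{n_0-t}$ with probability $p$, and value $0$ otherwise. Later buyers have value $0$.
Names are assigned to positions uniformly at random.

Let $\beta(r,j):=\binom rjp^j(1-p)^{r-j}$. Comparing coefficients of $z^j$ in $\sum_rw_r(1-p+pz)^r=p^{-1}(1-z)^{-1/2}$ gives
\begin{equation}
\label{eq:weights}
  \sum_{r\ge0}\beta(r,j)\,w_r=u_j/p.
\end{equation}
Given $n_0$, the $(j+1)$-st largest online value has expectation $p\sum_{r<n_0}\beta(r,j)w_r$.
By~\eqref{eq:ballot} and~\eqref{eq:weights}, $\E[\OPT]\to2k\,u_k$ as $n\to\infty$.

Positive draws increase with position, whatever $n_0$ is, and the names are random.
So the law of the algorithm's view at a position $t\le n_0$ depends on $n_0$ and on the later draws only through the number $j$ of positive samples after position $t$.
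Conditional on $n_0\ge t$ and on those draws, the probability that buyer $t$ is positive and accepted is therefore a number $\alpha_t(j)$.

\emph{Step 2: A backward walk.}
Read the positions $n_0,n_0-1,\dots,1$ in turn.
A position is a \emph{down-step} if its sample is positive. It is an \emph{up-step} if its sample is zero and its online value is positive.
If both are zero, a fresh coin makes it an up-step with probability $p^2/(1-p)^2$, and otherwise the walk stays put.
Each position is then an up-step with probability $p$ and a down-step with probability $p$, independently of the others.

Call position $t\le n_0$ \emph{live} if the walk formed by positions $n_0,\dots,t+1$ never goes below $0$.
Let $\tilde\beta(r,j)$ be the probability that $r$ positions contain exactly $j$ down-steps and keep the walk nonnegative throughout.
The walk survives $j$ down-steps with probability $\Prob[U\ge j]=u_j$. It then waits for $1/p$ positions on average until the next down-step. Hence
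\begin{equation}
\label{eq:live}
  \sum_{r\ge0}\tilde\beta(r,j)=u_j/p,
\end{equation}
the same value as in~\eqref{eq:weights}.

\emph{Step 3: The algorithm's value is a count of live buyers.}
Fix $\delta\in(0,1)$ and choose $r_0$ with $w_{r_0}\le\delta$.
By~\eqref{eq:live}, there is $r_1\ge r_0$ such that $\sum_{r\le r_1}\tilde\beta(r,j)\ge(1-\delta)u_j/p$ for all $j\le r_0$.
Accepted buyers with $n_0-t>r_0$ contribute at most $k\delta$. Those with $t>n-r_1$ contribute at most $kw_0r_1/n$ in expectation.
By~\eqref{eq:weights}, the others contribute at most
\[
  \frac1n\sum_{t\le n-r_1}\sum_{j\le r_0}\alpha_t(j)\sum_{r\le r_0}\beta(r,j)\,w_r
  \le\frac1{1-\delta}\cdot\frac1n\sum_{t\le n-r_1}\sum_{j\le r_0}\alpha_t(j)\sum_{r\le r_1}\tilde\beta(r,j).
\]
The right side is at most $(1-\delta)^{-1}$ times the expected number of accepted buyers who are live and positive.

Extend the walk beyond position $1$ with fresh steps, and let $U$ count its up-steps before it reaches $-1$.
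A live positive buyer is one of these $U$ up-steps, or one of the first $U+1$ down-steps.
Each down-step has a positive online value with probability $p$, independently of the walk.
At most $k$ buyers are accepted, so the expected number above is at most
\[
  \E[\min(U,k)]+k\,\E\big[1-(1-p)^{U+1}\big].
\]
The variable $U$ is finite and its law does not depend on $p$, so the second term vanishes as $p\to0$.
Let $n\to\infty$, then $\delta\to0$, and then $p\to0$. By~\eqref{eq:ballot},
\[
  R^{\cmp}_{k,1}\le\frac{\E[\min(U,k)]}{2k\,u_k}=1-\eps_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:telescope} gives the guarantee, so $\rho_{k,s}\le R^{\cmp}_{k,s}\le R_{k,s}$.
Propositions~\ref{prop:all} and~\ref{prop:cmp} give (b), and Proposition~\ref{prop:small} then gives (c).

Propositions~\ref{prop:all} and~\ref{prop:hard} show that $\sqrt2\,\kappa\le1$. In particular, $\kappa$ is finite.
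Propositions~\ref{prop:large} and~\ref{prop:hard} now give the two limits in (a).
A seller who knows the distributions can draw her own samples, so $\limsup_k\sqrt k\,(1-R_{k,\infty})\le\kappa\sqrt{1+1/s}$ for every $s$. Letting $s\to\infty$ and using Proposition~\ref{prop:hard} gives the limit $\kappa$.
Finally, $1-\rho_{k,1}\ge\eps_k\sim\sqrt\pi/(2\sqrt k)$, so $\sqrt2\,\kappa\ge\sqrt\pi/2$, that is, $\kappa\ge\sqrt{\pi/8}$.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

Theorem~\ref{thm:main} determines the asymptotic cost of replacing distributions by $s$ samples in the $k$-unit prophet inequality: the loss grows by the factor $\sqrt{1+1/s}$.
It does not give the exact ratio for every fixed $k$. For comparison algorithms with $k\ge9$, and for arbitrary algorithms with $k\ge2$, that value remains open.
We also do not know (i) whether $\rho_{k,s}$ can be attained in time polynomial in both $n$ and $k$, (ii) whether the same constant is achievable when the order may depend on the realized values, or (iii) whether $\kappa$ has a closed form.

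\end{document}
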